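\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Estimation under local constraint in Wicksell's problem:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Wicksell's problem when the distribution function $F$ of the squared sphere radii is constant on a known interval. The main theorem of Gili, Jongbloed and van der Vaart \cite{GJV} makes three assertions: three \emph{informed} estimators are asymptotically equivalent and normal; their difference with the Isotonic Inverse Estimator (IIE) has a nondegenerate limit; and these two limits are independent. We give a short proof of the first two assertions, without empirical process theory and without the moment condition of \cite{GJV}. The third assertion is false: we show that it fails for every such $F$, at every interior point of the interval. The accompanying minimax bound also fails, and the informed estimators are not efficient. We identify the correct bound, construct an estimator that attains it, and prove the independence assertion for this estimator.
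\end{abstract}

\section{Introduction}

Wicksell's problem \cite{W} asks for the size distribution of spheres hidden in a solid, given the circles that they leave on a planar cut. If the squared sphere radii have distribution function $F$, with $0<m_0:=\int\sqrt s\,dF(s)<\infty$, then a squared circle radius $Z$ has density
\begin{equation}\label{eq:g}
g(z)=\frac1{2m_0}\int_{(z,\infty)}\frac{dF(s)}{\sqrt{s-z}},\qquad z>0.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{eq:V}
V(x):=\int_x^\infty\frac{g(z)}{\sqrt{z-x}}\,dz=\frac{\pi}{2m_0}\,(1-F(x)),\qquad x\ge0,
\end{equation}
so the task is to estimate $V$ from a sample $Z_1,\dots,Z_n$ from $g$.

Throughout, $K=[a,b]$, with $0\le a<b<\infty$, is a maximal interval in $[0,\infty)$ on which $F$ is constant, and $\theta$ is the value of $V$ on $K$. Maximality gives $F(b)<1$. Hence, by \eqref{eq:g} and right-continuity of $F$, the density $g$ is bounded away from zero on $(0,b+\delta]$ for some $\delta>0$.

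Theorem 1 of \cite{GJV} compares the IIE, which ignores $K$, with three estimators that are forced to be constant on $K$. (References to \cite{GJV} follow its arXiv version.) We recall the estimators in Section \ref{sec:construction}. In Section \ref{sec:asymp} we obtain parts a and b of that theorem in full, under weaker assumptions. Part c, on asymptotic independence, cannot be proved, and we prove its negation. In Section \ref{sec:lam} we disprove the lower bound in Theorem 2 of \cite{GJV}, locate the error behind both statements, and give corrected versions of them.

\subsubsection*{Motivation and connections with the literature.}

The IIE is due to Groeneboom and Jongbloed \cite{GJ}. Efficiency at the usual rate $\sqrt{n/\log n}$ is treated in \cite{GL,GJV0}, and our corrections do not concern that regime. The $\sqrt n$-limit of the IIE on an interval of constancy was found in \cite{GJV0}. Its counterpart for the Grenander estimator is due to Carolan and Dykstra \cite{CD}.

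The only earlier proof of parts a and b that we know is the one in \cite{GJV}. It combines a Donsker theorem obtained from VC classes, a localization of argmax functionals that draws on \cite{GJV0} and is applied twice, and a separate analysis of the endpoints of $K$. Here tightness follows from a one-line variance bound, and all four estimators are read off from a single limit for the least concave majorant (Lemma \ref{lem:majorant}). A short Gaussian argument (Lemma \ref{lem:rough}) allows that limit to be differentiated.

The form of the limit is known. It is the directional derivative of the concave majorant operator, described by Beare and Fang \cite{BF} for bounded functions and directions vanishing at infinity; see also \cite{C}, and \cite{BDL} for an application to deconvolution. We prove what we need directly, by a Skorokhod representation and a majorizing line. Both devices occur in Lemma 3 of \cite{GJV}, at the endpoints of $K$. Using them on all of $K$ is what removes the argmax analysis. The efficient estimator rests on two classical ideas: the use of moment restrictions to reduce variance (see \cite{Ch}) and sample splitting (see \cite{Bi}).

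\section{Construction of the estimators}\label{sec:construction}

Write $G\psi=\int\psi g$ and $\GG_n\psi=n^{-1}\sum_{i\le n}\psi(Z_i)$. The naive estimator of $V(y)$ is $V_n(y)=n^{-1}\sum_{i:Z_i>y}(Z_i-y)^{-1/2}$. With
\[
f_t(z):=\int_0^{t\wedge z}\frac{dy}{\sqrt{z-y}}=2\sqrt z-2\sqrt{(z-t)_+},
\]
the primitives of $V_n$ and $V$ are $U_n(t)=\GG_nf_t$ and $U(t)=Gf_t$. The function $U$ is concave, and affine with slope $\theta$ on $K$.

As in \cite{GJV}, the projection of $\varphi$ on a cone in $\LL_2[0,\infty)$ is the minimizer of $Q^\varphi(v)=\int v(v-2\varphi)$ over the cone. Let $\mathcal V$ be the cone of nonnegative nonincreasing functions, and $\mathcal V_K$ the subcone of those that are constant on $(a,b)$. The IIE $\hat V_n$ is the right-continuous version of the projection of $V_n$ on $\mathcal V$. The informed estimators are:
\begin{itemize}[noitemsep]
\item $V_n^{(a,b)}$, the projection of $V_n$ on the step functions of a partition having $[a,b)$ as a cell;
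\item $V_n^\Pi$, the projection of $V_n$ on $\mathcal V_K$;
\item $\hat V_n^\Pi$, the projection of $\hat V_n$ on $\mathcal V_K$.
\end{itemize}
The value of an informed estimator at $x\in K$ means its constant value on $(a,b)$.

Let $U_n^*$ be the least concave majorant of $U_n$ on $[0,\infty)$. Let $U_n^\Pi$ be the least concave function on $[0,\infty)$ that majorizes $U_n$ outside $(a,b)$. Write $\Delta\varphi=(\varphi(b)-\varphi(a))/(b-a)$.

\begin{proposition}[Explicit forms]\label{prop:construction}
The IIE is the right derivative of $U_n^*$, and for $x\in K$,
\[
V_n^{(a,b)}(x)=\Delta U_n,\qquad V_n^\Pi(x)=\Delta U_n^\Pi,\qquad \hat V_n^\Pi(x)=\Delta U_n^*.
\]
\end{proposition}

These formulas come from \cite{GJ,GJV}; Appendix \ref{app:proofs} includes a proof for completeness. We shall compare the three informed estimators through the evident inequalities
\begin{equation}\label{eq:sandwich}
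U_n(t)\le U_n^\Pi(t)\le U_n^*(t),\qquad t\in\{a,b\}.
\end{equation}

\section{Asymptotic distributions of the estimators}\label{sec:asymp}

For $t\in K$ define the uniformly bounded functions
\[
k(z):=\frac{f_b(z)-f_a(z)}{b-a}=2\,\frac{\sqrt{(z-a)_+}-\sqrt{(z-b)_+}}{b-a},\qquad \beta_t:=f_t-f_a-(t-a)k.
\]
Since $U$ is affine on $K$,
\begin{equation}\label{eq:moments}
Gk=\theta,\qquad G\beta_t=0\quad(t\in K).
\end{equation}
Let $X$ be the continuous centered Gaussian process with $\ex X(s)X(t)=\Cov(f_s(Z),f_t(Z))$, which exists by Lemma \ref{lem:majorant}. The Gaussian variables corresponding to $k$ and $\beta_t$ are
\[
N:=\Delta X,\qquad \ZZ(t):=X(t)-X(a)-(t-a)N.
\]
Thus $N$ has variance $\sigma^2:=\Var k(Z)>0$. The process $\ZZ$ is the one in Theorem 1 of \cite{GJV}, whose $\ZZ_y(t)$ is our $X(t)-X(y)$.

For $\varphi$ continuous on $K$, let $\varphi^K$ be its least concave majorant on $K$. This is the infimum of the lines lying strictly above $\varphi$ on $K$. It equals $\varphi$ at $a$ and $b$, and it is affine near every point where it exceeds $\varphi$. Let $D_x\varphi$ be the right derivative of $\varphi^K$ at $x$, with $D_b\varphi:=-\infty$. The maximizers of $\varphi^K(s)-cs$ form the convex hull of those of $\varphi(s)-cs$, which gives the usual switch relation
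\begin{equation}\label{eq:switch}
D_x\varphi\le c\iff s\mapsto\varphi(s)-cs\text{ attains its maximum over $K$ in }[a,x].
\end{equation}

\begin{theorem}[Asymptotics]\label{thm:main}
Let $x\in K$ and $W:=D_x\ZZ$. As $n\to\infty$, the following hold.
\begin{enumerate}[label=\alph*.]
\item Both $V_n^\Pi(x)$ and $\hat V_n^\Pi(x)$ equal $V_n^{(a,b)}(x)+o_p(n^{-1/2})$, and
\[
\sqrt n\big(V_n^{(a,b)}(x)-V(x)\big)\rightsquigarrow N\sim\mathcal N(0,\sigma^2).
\]
\item Jointly with this, $\sqrt n\big(\hat V_n(x)-V_n^{(a,b)}(x)\big)\rightsquigarrow W$. For each $c\in\RR$,
\[
\pb(W\le c)=\pb\Big(\argmax_{s\in K}\{\ZZ(s)-cs\}\le x\Big),
\]
and the maximizer is almost surely unique. If $a<x<b$, then $W$ is finite and has no atoms. At $x=a$ and $x=b$ the convergence is in $[-\infty,\infty]$, with $W=+\infty$ and $W=-\infty$ respectively. In particular, the IIE is not asymptotically equivalent to the informed estimators.
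\item If $a<x<b$, then $N$ and $W$ are \textbf{not} independent.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:proofs}. Parts a and b contain the corresponding parts of Theorem 1 in \cite{GJV}, without the condition $\int s^{3/2}\,dF(s)<\infty$. Part c contradicts part c of that theorem. It comes from the fact that the covariance
\begin{equation}\label{eq:rho}
\rho(t):=\Cov(N,\ZZ(t))=G(k\beta_t),\qquad t\in K,
\end{equation}
has a strictly concave derivative (Lemma \ref{lem:concave}), and so cannot vanish identically.

\section{Lower bound for the local asymptotic minimax risk}\label{sec:lam}

Fix $x\in(a,b)$. The model consists of all functions of the form \eqref{eq:V} that are constant on $K$. The identities \eqref{eq:moments} hold throughout this model, so subtracting a multiple of $\GG_n\beta_t$ from $V_n^{(a,b)}(x)=\GG_nk$ introduces no bias. When $\rho(t)\ne0$, it can reduce the variance.

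\begin{proposition}[Inefficiency of the informed estimators]\label{prop:counter}
There is a bounded function $\psi$, with $\tau^2:=\Var\psi(Z)<\sigma^2$, that has the following property. Under any sequence $V^{(n)}$ in the model whose observation densities converge to $g$ in $\LL_1$,
\[
n\,\ex\big(\GG_n\psi-V^{(n)}(x)\big)^2\to\tau^2,\qquad \sqrt n\big(\GG_n\psi-V^{(n)}(x)\big)\rightsquigarrow\mathcal N(0,\tau^2).
\]
\end{proposition}

Let $\mu$ be the probability measure $d\mu(s)=m_0^{-1}\sqrt s\,dF(s)$. By \eqref{eq:g}, $Z$ can be generated by drawing $S\sim\mu$ and then drawing from the density $z\mapsto(2\sqrt{S(S-z)})^{-1}$ on $(0,S)$.

Theorem 2 of \cite{GJV} asserts a minimax bound and a convolution theorem with $\mathcal N(0,\sigma^2)$, along a path $dV_u=c_u^{-1}(1+uh_0)_+\,dV$ with $h_0\in\LL_2(\mu)$ and normalizing constants $c_u$. Any such path stays in the model. Its measures $\mu_u$ converge to $\mu$ in total variation as $u\to0$, so its observation densities converge in $\LL_1$. Proposition \ref{prop:counter} therefore contradicts both the minimax bound, for quadratic loss, and the convolution statement. A concrete example is the uniform distribution on $[0,1]\cup[2,3]$, with $K=[1,2]$. It satisfies Assumption 1 of \cite{GJV}, in which the complement of $K$ must be taken within the support interval $[0,M]$ for the assumption to be satisfiable.

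\begin{remark}[Location of the error]
Proposition 3 in Appendix B of \cite{GJV} seeks a perturbation $h$ whose score is $k$, up to centering. This is an Abel equation for the product $hV'$. Its unique solution is a nonzero multiple of $\Gamma'$, where
\begin{equation}\label{eq:Gamma}
\Gamma(y):=\int_y^\infty\frac{k(z)g(z)}{\sqrt{z-y}}\,dz.
\end{equation}
Since $V'=0$ on $(a,b)$, such an $h$ can exist only if $\Gamma$ is constant there. This is not checked in \cite{GJV}, and Lemma \ref{lem:concave} shows that it never holds. The LAN expansion in \cite{GJV} depends on this step, and through it so do Theorems 1.c and 2 of that paper.
\end{remark}

To find the correct bound we use all the restrictions \eqref{eq:moments}. Let $H$ be the closed linear span of $\{\beta_t:t\in K\}$ in $\LL_2(G)$, let $P_H$ be the orthogonal projection on $H$, and put
\[
k_*:=k-\theta-P_Hk,\qquad \sigma_*^2:=Gk_*^2=\sigma^2-G(P_Hk)^2<\sigma^2.
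\]
We estimate $P_Hk$ from a small part of the sample. Fix a dense sequence $(t_j)$ in $K$, and set $m=\lceil\log n\rceil$ and $r=\lceil\sqrt n\,\rceil$. Let $\hat\beta$ be a measurable minimizer of $\GG_r(k-\beta)^2$ over $\mathcal B_m:=\{\sum_{j\le m}\lambda_j\beta_{t_j}:|\lambda_j|\le m\}$, and define
\[
V_n^\circ:=\frac1{n-r}\sum_{i=r+1}^n(k-\hat\beta)(Z_i).
\]
For bounded $h$ with $\int h\,d\mu=0$ and large $n$, define local alternatives by $dV_{h,n}=(1+h/\sqrt n)\,dV$ and $V_{h,n}(\infty)=0$. The lower bound uses the following condition, which is weaker than Assumption 1 of \cite{GJV}.

\begin{assumption}\label{ass}
For some $M\in(b,\infty)$, $F$ has a bounded density that is positive almost everywhere on $[0,M]\setminus K$ and zero elsewhere.
\end{assumption}

\begin{theorem}[Corrected LAM \& Convolution]\label{thm:lam}
Let $a<x<b$.
\begin{enumerate}[label=\alph*.]
\item Under Assumption \ref{ass}, every estimator sequence $T_n$ and every symmetric subconvex loss $\ell\ge0$ satisfy
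\[
\sup_{J\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in J}\ \ex_{V_{h,n}}\ell\big(\sqrt n(T_n-V_{h,n}(x))\big)\ge\int\ell\,d\mathcal N(0,\sigma_*^2).
\]
If $\sqrt n(T_n-V_{h,n}(x))$ has a limit law under $V_{h,n}$ that does not depend on $h$, then this law has $\mathcal N(0,\sigma_*^2)$ as a convolution factor.
\item We have $\sqrt n(V_n^\circ-V(x))=\sqrt n\,\GG_nk_*+o_p(1)$, and $\sqrt n(V_n^\circ-V_{h,n}(x))\rightsquigarrow\mathcal N(0,\sigma_*^2)$ under $V_{h,n}$ for every $h$. Thus $V_n^\circ$ attains the bound for bounded continuous $\ell$.
\item The sequences $\sqrt n(V_n^\circ-V(x))$ and $\sqrt n(\hat V_n(x)-V_n^\circ)$ converge jointly to independent limits, and the second limit is nondegenerate.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:counter} and Theorem \ref{thm:lam} are proved in Appendix \ref{app:proofs}. The tangent space needed for part a is computed in Appendix \ref{app:eff}.

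\section{Conclusion}

The limit laws found in \cite{GJV} for the informed estimators, and for their difference with the IIE, are correct and need no moment beyond $m_0$. The claims of efficiency and independence become correct once the informed estimators are replaced by $V_n^\circ$. By Theorem \ref{thm:lam}.c, the conclusion that the IIE is inefficient when $K$ is known still stands. We have not studied the numerical size of $\sigma^2-\sigma_*^2$ or the finite-sample behavior of $V_n^\circ$.

\appendix
\section{Proofs}\label{app:proofs}

\subsection*{Proofs of Section \ref{sec:construction}.}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:construction}}]
The value of $V_n^{(a,b)}$ on $K$ minimizes $c^2-2c\,\Delta U_n$, so it is $\Delta U_n$.

For the other estimators, let $\varphi$ be the function to be projected and $\Phi$ its primitive. Almost surely $\Phi$ is continuous, nondecreasing, eventually constant and $O(t)$ at zero. Put $T=[0,\infty)$ for the cone $\mathcal V$, and $T=[0,\infty)\setminus(a,b)$ for $\mathcal V_K$. Let $\Psi$ be the least concave function on $[0,\infty)$ that majorizes $\Phi$ on $T$, and let $w$ be its right derivative. Then $\Psi(0)=0$, $w$ belongs to the cone, and $-dw$ is carried by $\{t\in T:\Psi(t)=\Phi(t)\}$. For any $v$ in the cone, $-dv$ is carried by $T$, so Fubini's theorem gives
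\[
\int v(w-\varphi)=\int_{(0,\infty)}(\Psi-\Phi)\,(-dv)\ge0,
\]
with equality for $v=w$. Hence $Q^\varphi(v)-Q^\varphi(w)=\|v-w\|_2^2+2\int(v-w)(w-\varphi)\ge\|v-w\|_2^2$, and $w$ is the projection. For $\mathcal V_K$ its value on $K$ is $\Delta\Psi$. If $\Phi=U_n$ then $\Psi=U_n^\Pi$. If $\Phi=U_n^*$, which is concave, then $\Psi=U_n^*$ at $a$ and $b$.
\end{proof}

\subsection*{Proofs of Section \ref{sec:asymp}.}

Put $X_n=\sqrt n(U_n-U)$ and $Y_n=\sqrt n(U_n^*-U)$.

\begin{lemma}\label{lem:majorant}
The processes $U_n$ and $X$ can be realized on one probability space in such a way that, almost surely, $X_n\to X$ locally uniformly on $[0,\infty)$ and $Y_n\to X^K$ pointwise on $K$.
\end{lemma}

\begin{proof}
For $s<t$ we have $0\le f_t-f_s\le2\sqrt{t-s}$, and therefore
\[
\ex\big(X_n(t)-X_n(s)\big)^2\le2\sqrt{t-s}\;G(f_t-f_s)\le2V(0)(t-s)^{3/2}.
\]
By Kolmogorov's criterion \cite[Corollary 16.9]{Ka}, continuous processes that start at zero and satisfy such a bound, with an exponent greater than one, are tight in $C[0,\infty)$. The multivariate central limit theorem then gives $X_n\rightsquigarrow X$. Skorokhod's representation makes the convergence almost sure, and it preserves the bound $0\le U_n(t)\le2\sqrt t$. Fix an outcome for which both hold.

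On $K$, the function $Y_n$ is concave and majorizes $X_n$. Hence $Y_n\ge X^K-\sup_K|X_n-X|$ on $K$.

For the upper bound, let $\bar U$ be the line that agrees with $U$ on $K$, and let $p$ be any line with $p>X$ on $K$. We claim that for large $n$,
\begin{equation}\label{eq:line}
U_n-U-p/\sqrt n\le\bar U-U\quad\text{on }[0,\infty).
\end{equation}
The right side is convex and nonnegative, and it vanishes only on $K$, because $K$ is maximal. Choose a compact neighborhood of $K$ in $[0,\infty)$ on which $p>X$. There the left side, which is $(X_n-p)/\sqrt n$, is eventually negative. Outside this neighborhood the right side is at least $\varepsilon(1+t)$ for some $\varepsilon>0$. The left side divided by $1+t$ tends to zero uniformly, by local uniform convergence and $|U_n-U|(t)\le2\sqrt t$. This proves \eqref{eq:line}.

So the line $\bar U+p/\sqrt n$ majorizes $U_n$, and hence $U_n^*$. Thus $Y_n\le p$ on $K$ for large $n$. Taking the infimum over $p$ gives $\limsup Y_n\le X^K$.
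\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.a}]
Work on the space of Lemma \ref{lem:majorant}. For $t\in\{a,b\}$ we have $X^K(t)=X(t)$, so both $X_n(t)$ and $Y_n(t)$ tend to $X(t)$. By \eqref{eq:sandwich}, so does $\sqrt n(U_n^\Pi-U)(t)$. Apply $\Delta$ and use Proposition \ref{prop:construction}: for each informed estimator, $\sqrt n$ times its error tends almost surely to the same variable $\Delta X=N$.
\end{proof}

For part b we need to know that $X$ does not touch $X^K$ at a given interior point.

\begin{lemma}\label{lem:rough}
Fix $t\in K$ and nonzero $h_j\to0$ with $t+h_j\in K$. Almost surely, the quotients $(X(t+h_j)-X(t))/h_j$ are unbounded above and below.
\end{lemma}

\begin{proof}
The functions $q_j=(f_{t+h_j}-f_t)/h_j$ are nonnegative, have mean $\theta$, and converge to $(z-t)^{-1/2}$ for $z>t$. Since $\int_t^\infty g(z)(z-t)^{-1}dz=\infty$, Fatou's lemma gives $v_j^2:=\Var q_j(Z)\to\infty$. The unit vectors $(q_j-\theta)/v_j$ of $\LL_2(G)$ therefore tend to zero in $\LL_1(G)$, and hence weakly in $\LL_2(G)$. The standard normal variables $\xi_j=(X(t+h_j)-X(t))/(h_jv_j)$ have the same inner products, so they tend weakly to zero in $\LL_2(\pb)$.

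Let $E$ be the event that the quotients are bounded above. On $E$ we have $\xi_j^+\to0$. By uniform integrability and weak convergence,
\[
\ex|\xi_j|\ind_E=2\,\ex\xi_j^+\ind_E-\ex\xi_j\ind_E\to0.
\]
But $\pb(|\xi_j|\le\varepsilon)\le\varepsilon$, so $\ex|\xi_j|\ind_E\ge\varepsilon(\pb(E)-\varepsilon)$ for every $\varepsilon>0$. Hence $\pb(E)=0$. The other half follows by symmetry.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.b}]
Stay on the same space. Concavity of $U_n^*$ gives, for $h>0$,
\begin{equation}\label{eq:chords}
\frac{Y_n(x+h)-Y_n(x)}h\le\sqrt n\big(\hat V_n(x)-\theta\big)\le\frac{Y_n(x)-Y_n(x-h)}h,
\end{equation}
each inequality being valid when its arguments lie in $K$.

Let $a<x<b$. Almost surely $X^K(x)>X(x)$, since otherwise the right difference quotients of $X$ at $x$ would be at most $D_xX<\infty$, contrary to Lemma \ref{lem:rough}. So $X^K$ is affine near $x$. For small $h$, both bounds in \eqref{eq:chords} then tend to $D_xX=N+W$, by Lemma \ref{lem:majorant}. At $x=a$, the limit of the lower bound is at least $(X(a+h)-X(a))/h$, so the middle term tends to $+\infty=D_aX$ by Lemma \ref{lem:rough}. At $x=b$, the upper bound gives the limit $-\infty$ in the same way. Subtracting the almost sure limit in part a proves the joint convergence.

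The formula for $\pb(W\le c)$ is \eqref{eq:switch}, once the maximizer is known to be unique. By Lemma \ref{lem:rough}, almost surely $a$ is not a maximizer. On $(a,b]$ we use, as \cite{GJV} does, Lemma 2.6 of \cite{KP}: a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely has at most one maximizer. For $a<s<t\le b$ the variance is $G(\beta_s-\beta_t)^2$. It is positive because $\beta_s-\beta_t$ is continuous and is not differentiable at $s$.

Finally, if $a<x<b$ and $W=c$, then $\ZZ^K(s)-cs$ is constant near $x$, so $\ZZ(s)-cs$ has at least two maximizers. Hence $\pb(W=c)=0$.
\end{proof}

This completes the proof of parts a and b. The rest of the paper concerns the corrections.

\begin{lemma}\label{lem:concave}
The function $\Gamma$ in \eqref{eq:Gamma} is strictly concave on $(a,b)$, and $\rho'=\Gamma-Gk^2$ there. In particular, $\rho$ has at most two critical points in $(a,b)$.
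\end{lemma}

\begin{proof}
Let $a<y<b$. Since $F$ has no mass in $(a,b]$, Fubini's theorem gives
\[
\Gamma(y)=\frac1{2m_0}\int_{(b,\infty)}\Gamma_s(y)\,dF(s),\qquad \Gamma_s(y):=\int_y^s\frac{k(z)\,dz}{\sqrt{(z-y)(s-z)}}\le\pi\sup k.
\]
Insert the two terms of $k$, and substitute $z=(1-u)y+us$ in the first:
\[
\frac{b-a}2\,\Gamma_s(y)=\int_0^1\frac{\sqrt{(1-u)y+us-a}}{\sqrt{u(1-u)}}\,du-\int_b^s\sqrt{\frac{z-b}{s-z}}\;\frac{dz}{\sqrt{z-y}}.
\]
The first integrand is strictly concave in $y$ and the second is convex in $y$. So each $\Gamma_s$ is strictly concave, and since $F(b)<1$, so is $\Gamma$. By Fubini's theorem again, $\rho(t)=\int_a^t\Gamma(y)\,dy-(t-a)Gk^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}.c}]
By \eqref{eq:rho}, the process $\ZZ^\circ=\ZZ-N\rho/\sigma^2$ is independent of $N$. Both $\ZZ^\circ$ and $\rho$ are continuous and vanish at $a$ and $b$. Since $W$ has no atoms, we can choose $c\ne0$ with $0<\pb(W\le c)<1$. Let $s_y$ be the smallest maximizer over $K$ of
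\[
\ZZ^\circ(s)+y\rho(s)-cs.
\]
If $N$ and $W$ were independent, then conditioning on $N$ in \eqref{eq:switch} would give $\pb(s_y\le x)=\pb(W\le c)$ for almost every $y\in\RR$. We show that, as $y$ tends to one of $\pm\infty$, $s_y$ tends to a nonrandom point other than $x$. Then $\pb(s_y\le x)$ tends to $0$ or $1$, which is a contradiction.

Suppose first that $\rho$ has no zero in $(a,b)$. Let $|y|\to\infty$ with $y\rho<0$ on $(a,b)$. Every limit point of $s_y$ lies in $\{a,b\}$ and maximizes $-cs$ over this set. So $s_y\to a$ if $c>0$, and $s_y\to b$ if $c<0$.

Suppose next that $\rho$ has a zero in $(a,b)$. Rolle's theorem gives a critical point on each side of it, and by Lemma \ref{lem:concave} there are no others. So $\rho$ changes sign at this zero, and the two critical points are its unique maximizer and its unique minimizer. They are the limits of $s_y$ as $y\to+\infty$ and $y\to-\infty$ respectively, and at least one of them differs from $x$.
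\end{proof}

\subsection*{Proofs of Section \ref{sec:lam}.}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:counter}}]
By Lemma \ref{lem:concave} there is a $t$ with $\rho(t)\ne0$. Take
\[
\psi=k-\frac{\rho(t)}{G\beta_t^2}\,\beta_t,\qquad\text{so that}\qquad\tau^2=\sigma^2-\frac{\rho(t)^2}{G\beta_t^2}<\sigma^2.
\]
By \eqref{eq:moments} applied to $V^{(n)}$, the mean of $\psi(Z)$ under $V^{(n)}$ is $V^{(n)}(x)$. Since $\psi$ is bounded, its variance under $V^{(n)}$ tends to $\tau^2$, and Lindeberg's theorem applies.
\end{proof}

For the next proof, let $Ah(z)=\ex(h(S)\mid Z=z)$. The observation density under $V_{h,n}$ is $(1+Ah/\sqrt n)\,g$. As $Ah$ is bounded, this path is differentiable in quadratic mean, with score $Ah$. Applying \eqref{eq:moments} to $V_{h,n}$ gives
\begin{equation}\label{eq:scores}
Ah\perp H,\qquad\sqrt n\big(V_{h,n}(x)-\theta\big)=G(k\,Ah)=G(k_*Ah).
\end{equation}
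We also use the Abel operator $Iw(z)=\int_0^zw(y)(z-y)^{-1/2}dy$. For locally integrable $w$, Fubini's theorem gives
\begin{equation}\label{eq:abel}
I(Iw)(z)=\pi\int_0^zw(y)\,dy.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lam}}]
\emph{Part a.} We use Theorems 25.20 and 25.21 of \cite{vdV}, in the following form. Suppose that the scores form a linear space, and that the derivative of the functional along each path is the inner product of the score with a fixed function $\kappa$ in the closure of that space. Then the convolution theorem and the minimax bound hold with $\mathcal N(0,G\kappa^2)$. By \eqref{eq:scores} and Proposition \ref{prop:tangent} below, this applies with $\kappa=k_*$.

\emph{Part b.} The functions $k$ and $\beta_t$ are uniformly bounded. Expanding the square therefore gives
\[
\ex\sup_{\beta\in\mathcal B_m}\big|(\GG_r-G)(k-\beta)^2\big|=O(m^4/\sqrt r)\to0.
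\]
For $\beta\in H$ we have $G(k-\beta)^2=\theta^2+\sigma_*^2+G(\beta-P_Hk)^2$. The sets $\mathcal B_m$ increase to a dense subset of $H$, because $t\mapsto\beta_t$ is continuous. Hence $G(\hat\beta-P_Hk)^2\to0$ in probability. Since $G(\hat\beta-P_Hk)=0$, Chebyshev's inequality given $Z_1,\dots,Z_r$ shows that $\sum_{i>r}(\hat\beta-P_Hk)(Z_i)=o_p(\sqrt n)$. As $r/n\to0$, the expansion follows. Under $V_{h,n}$, Le Cam's third lemma \cite[Example 6.7]{vdV} shifts the normal limit by $G(k_*Ah)$. By \eqref{eq:scores}, centering at $V_{h,n}(x)$ removes exactly this shift.

\emph{Part c.} The pair $(X_n,\sqrt n\,\GG_nk_*)$ converges to a jointly Gaussian pair $(X,N_*)$. Include the second coordinate in the Skorokhod representation. Part b and the proof of Theorem \ref{thm:main}.b then give the joint limit $(N_*,W+R)$, where $R=N-N_*$. The variable $R$ corresponds to $P_Hk$, so it lies in the closed linear span of the variables $\ZZ(t)$. Thus $W+R$ is a function of $\ZZ$. Since $k_*\perp H$, the variable $N_*$ is independent of $\ZZ$.

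To prove nondegeneracy, we first show that $\ZZ$ has full support in the space of continuous functions on $K$ that vanish at $a$ and $b$. The support of a centered Gaussian measure on a separable Banach space is a closed linear subspace \cite[Theorem 3.6.1]{Bo}. If this subspace were proper, there would be a nonzero finite signed measure $\nu$ on $(a,b)$ with $\int\ZZ\,d\nu=0$ almost surely. Then $\int\beta_t\,d\nu(t)=0$ almost everywhere on $[0,b]$. This function is $Iw$, where $w(y)=\ind_{(a,b)}(y)\{\nu((y,b))-C\}$ for a constant $C$. By \eqref{eq:abel}, $w=0$ almost everywhere, which forces $\nu=0$.

Now suppose that $W+R=c$ almost surely. Since $(-\ZZ,-R)$ has the law of $(\ZZ,R)$, we get $D_x\ZZ+D_x(-\ZZ)=2c$ almost surely. Let $\varphi\ge0$ be a tent function with base $K$ and peak to the right of $x$. The majorants of $\varphi$ and $-\varphi$ are affine near $x$, so $D_x$ is continuous at both functions for the uniform norm. Full support then gives $D_x\varphi+D_x(-\varphi)=2c$. But the left side is $\varphi'(x)$, which can be any positive number.
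\end{proof}

\section{Efficiency theory}\label{app:eff}

It remains to show that \eqref{eq:moments} accounts for all restrictions on the scores.

\begin{proposition}[Tangent space]\label{prop:tangent}
Under Assumption \ref{ass}, the closure of $\{Ah:h\text{ bounded},\ \int h\,d\mu=0\}$ in $\LL_2(G)$ is $\{\varphi:G\varphi=0,\ \varphi\perp H\}$.
\end{proposition}

\begin{proof}
In view of \eqref{eq:scores}, it suffices to show that a function $\varphi\in\LL_2(G)$ with mean zero that is orthogonal to all scores belongs to $H$. For every bounded $h$, such a function satisfies
\[
0=\ex\,\varphi(Z)h(S)=\frac1{2m_0}\int h\,I\varphi\,dF.
\]
Hence $I\varphi=0$ almost everywhere on $[0,M]\setminus K$.

By \eqref{eq:g} and Assumption \ref{ass}, $g$ is bounded, vanishes beyond $M$, and is bounded away from zero on $(0,M']$ for each $M'<M$. So $\varphi\in\LL_2[0,M']$ for each such $M'$, and $p:=\ind_KI\varphi$ is integrable. Extend all functions by zero to the negative axis. By \eqref{eq:abel},
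\begin{equation}\label{eq:half}
\pi\varphi=(Ip)'
\end{equation}
on $(-\infty,M)$, in the sense of distributions. On $(b,\infty)$ the function $Ip$ is smooth, with derivative $O(z^{-3/2})$ at infinity. Define $\varphi$ on $[M,\infty)$ by \eqref{eq:half}. This does not change $\varphi$ as an element of $\LL_2(G)$. Now $\varphi\in\LL_2(\RR)$, and \eqref{eq:half} holds on $\RR$.

We next apply the standard approximation by dilation and mollification. Let $z_0$ be the midpoint of $K$ and $0<\lambda<1$. Relation \eqref{eq:half} is preserved when $p$ and $\varphi$ are replaced by
\[
p\big(z_0+(\cdot-z_0)/\lambda\big)\quad\text{and}\quad\lambda^{-1/2}\varphi\big(z_0+(\cdot-z_0)/\lambda\big),
\]
and the new $p$ has compact support in $(a,b)$. The relation is also preserved when both functions are then convolved with a narrow smooth mollifier. For $\lambda$ near one, these operations change $\varphi$ arbitrarily little in $\LL_2(\RR)$, and hence in $\LL_2(G)$. Since $H$ is closed, we may assume that $p\in C_c^\infty(a,b)$. Integration by parts then gives
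\[
\pi\varphi(z)=I(p')(z)=\int_Kp'(t)\,\partial_tf_t(z)\,dt=-\int_Kp''(t)f_t(z)\,dt=-\int_Kp''(t)\beta_t(z)\,dt,
\]
where the last step uses that $f_t-\beta_t$ is affine in $t$. The right side belongs to $H$.
\end{proof}

\end{document}
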